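\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Gal}{Gal}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\fd{{\mathfrak d}}
\def\oF{{\overline F}}
\def\eps{\varepsilon}

\begin{document}

\title{Covering gonality of symmetric products of higher-dimensional varieties}
\author{Claude}
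\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$.
We prove that if $X$ is of general type, the covering gonality of every symmetric product $X^{(k)}$ agrees with that of $X$ up to a factor depending only on $n$.
If the canonical bundle of $X$ is sufficiently positive, the two invariants are equal for all $k$, and the curves computing the covering gonality of $X^{(k)}$ are obtained by moving one point and fixing the others.
In each dimension, this applies to the smooth complete intersections of all but finitely many multidegrees.
We also show that every Hilbert scheme of points on a smooth surface of degree $d\geq 4$ in $\bP^3$ has covering gonality $d-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

This paper deals with curves of low gonality on the symmetric products $X^{(k)}=X^k/\mathfrak S_k$ of a smooth complex projective variety $X$ of dimension $n\geq 2$.
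Our purpose is to compare the covering gonality of $X^{(k)}$ with that of $X$, uniformly in $k$.

\smallskip
The \emph{gonality} $\gon(E)$ of an irreducible projective curve $E$ is the smallest degree of a non-constant rational function on $E$.
For an irreducible projective variety $Y$, one defines the \emph{covering gonality}
$$
\covgon(Y):=\min\left\{\gon(E)\;\middle|\; E\subset Y \text{ is an irreducible curve through a very general point}\right\}.
$$
It is a birational invariant, and it equals $1$ exactly when $Y$ is uniruled.
We refer to \cite{BDELU,CM} for its role among measures of irrationality.

A point $Q\in X^{(k-1)}$ and an irreducible curve $E'\subset X$ determine a curve
\begin{equation}\label{eq:elementary}
Q+E':=\left\{Q+x\mid x\in E'\right\}\subset X^{(k)},
\end{equation}
and we call the curves of this form \emph{elementary}.
They show that $\covgon\big(X^{(k)}\big)\leq\covgon(X)$.
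The problem is to decide whether the gonality can be lowered by moving several points at once.

\smallskip
So far, this problem has been studied when $X$ is a curve, of genus $g$ say.
Bastianelli \cite{Bas} proved that $\covgon\big(X^{(2)}\big)=\gon(X)$ if $g\geq 3$.
Bastianelli and Picoco obtained the same equality for $k\leq 4$ and $g\geq k+4$ in \cite{BP1}.
They then showed in \cite{BP2} that in this range only elementary curves compute the covering gonality, provided that $X$ is not hyperelliptic, bielliptic or a plane quintic.
Larger values of $k$ are proposed as a problem in \cite[Section 1.4]{CM}, and further invariants of $X^{(2)}$ are treated in \cite{IMZ}.
Some restriction on $k$ is necessary for curves, because $X^{(k)}$ is uniruled when $k>g$.

In dimension $n\geq 2$ there is no such collapse.
Arapura and Archava \cite{AA} proved that the Kodaira dimension of $X^{(k)}$ is $k$ times that of $X$, and $X^{(k)}$ is uniruled only if $X$ is (see \cite[Section 4.1]{CCR}).
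Apart from this distinction between the value $1$ and larger values, we know of no earlier result on the covering gonality of $X^{(k)}$.
This includes the case of Hilbert schemes of points on surfaces, which are birational to symmetric products.

\smallskip
We prove a lower bound for the gonality of non-elementary curves which is independent of $k$ and requires no generality assumption on $X$.
Let us set
\begin{equation}\label{eq:cn}
c_n:=3\,(n+1)!\;2^{n(n-1)/2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$.
Let $H$ be a divisor such that $|H|$ maps $X$ birationally onto its image, and let $m>0$ be a real number such that $K_X-mH$ is pseudoeffective.\\
For any $k\geq 2$, if $E\subset X^{(k)}$ is an irreducible curve through a very general point, then either $E$ is elementary, or
$$
\gon(E)\geq \frac{m}{c_n}\,\covgon(X).
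$$
\end{theorem}

When $m$ is large, this solves the problem for all $k$, even if the value of $\covgon(X)$ is unknown.

\begin{corollary}\label{cor:equality}
In the setting of Theorem \ref{thm:main}, suppose that $m>c_n$.
Then
$$
\covgon\big(X^{(k)}\big)=\covgon(X)\quad\text{for all } k\geq 2,
$$
and all the curves of this gonality through a very general point of $X^{(k)}$ are elementary.
This holds in particular if
\begin{itemize}
\item[(i)] $X$ is a smooth complete intersection of multidegree $(d_1,\dots,d_e)$, with $\sum(d_i-1)>c_n+n+1$;
\item[(ii)] $X\in|dA|$ is a smooth divisor on a smooth projective variety $Y$ of dimension $n+1$, where $A$ is very ample and $d>c_n+n+2$.
\end{itemize}
\end{corollary}

Small values of $m$ give a statement about all varieties of general type.

\begin{corollary}\label{cor:gentype}
For any $n\geq 2$ there is a constant $C_n$ such that every smooth projective $n$-fold $X$ of general type satisfies
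$$
\frac{1}{C_n}\covgon(X)\leq\covgon\big(X^{(k)}\big)\leq\covgon(X)\quad\text{for all } k\geq 2.
$$
For surfaces, one can take $C_2=180$.
\end{corollary}

We do not know whether Corollary \ref{cor:gentype} holds with $C_n=1$, and we made no attempt to optimize $c_n$.
However, the bound in Theorem \ref{thm:main} has the correct order of magnitude for hypersurfaces of large degree (see Remark \ref{rem:sharp}).
It also applies to the \emph{connecting gonality} $\conngon$, which is the smallest gonality of an irreducible curve through two very general points.

\begin{corollary}\label{cor:conngon}
In the setting of Theorem \ref{thm:main}, we have $\conngon\big(X^{(k)}\big)\geq \frac{m}{c_n}\covgon(X)$ for all $k\geq 2$.
\end{corollary}

In even dimension, a short independent argument with canonical forms reaches low degrees as well.

\begin{proposition}\label{prop:even}
Let $X$ be a smooth projective variety of even dimension.
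Suppose that any $s$ distinct points of some dense open subset of $X$ impose independent conditions on $|K_X|$.
Then $\covgon\big(X^{(k)}\big)\geq s+1$ for all $k\geq 1$.\\
In particular, if $S\subset\bP^3$ is a smooth surface of degree $d\geq 4$, then $\covgon\big(S^{[k]}\big)=d-2$ for all $k\geq 1$.
\end{proposition}

For $k=1$, the last assertion goes back to Lopez and Pirola \cite{LP}.

\smallskip
Canonical forms are not enough for Theorem \ref{thm:main}, since $X^{(k)}$ has none when $n$ is odd and $k>h^0(X,K_X)$.
Instead, we use a gonal map to view $E$ as a point $x_1+\dots+x_k$ of $X^{(k)}$ of degree $\gon(E)$ over the field $\bC(\bP^1)$, and we compare discriminants with heights.
As $E$ moves, the discriminant of this point is at least the sum of the heights of the $x_i$ with respect to $K_X$.
On the other hand, a sum of conjugate points is defined over the compositum of logarithmically many conjugates of the field of one of them (Lemma \ref{lem:halving}).
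It follows that either a single $x_i$ has large discriminant, or a pair of them has large degree.
In the first case we conclude by an inequality of Castelnuovo--Severi type, valid in any dimension, whose error term is inversely proportional to $\covgon(X)$ (Theorem \ref{thm:CS}).
This inequality comes from a bound for Seshadri constants of finite sets, which we obtain with the methods of Ein--K\"uchle--Lazarsfeld \cite{EKL}, Nakamaye \cite{N} and Ambro--Ito \cite{AI}.

\smallskip
Section \ref{section:prel} sets up the language of algebraic points, and establishes the bound on Seshadri constants and the inequality of Castelnuovo--Severi type.
Section \ref{section:proof} contains the proofs of the results stated above.

\subsection*{Notation}
All varieties are defined over $\bC$.
We fix a countable algebraically closed subfield $\Bbbk\subset\bC$ over which $X$ and $H$ are defined.
A point of $X$, $X^k$ or $X^{(k)}$ is \emph{very general} if it lies on no proper subvariety defined over $\Bbbk$.
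On auxiliary parameter spaces, the term refers to the complement of some countable union of proper subvarieties.

In proving Theorem \ref{thm:main}, we may resolve the base locus of $|H|$ and replace $H$ by the moving part.
This only adds an effective divisor to the pullback of $K_X-mH$, and it does not affect the conclusion.
So we assume from now on that $|H|$ is base point free.
We write $\gamma:=\covgon(X)$.

\medskip
\section{Preliminaries}\label{section:prel}

Throughout this section, $X$, $H$ and $m$ are as in Theorem \ref{thm:main}.

\subsection{Moving curves and algebraic points}\label{sub:points}

We begin with some standard consequences of spreading out.

\begin{remark}\label{rem:moving}
Let $Y$ be a smooth projective variety defined over $\Bbbk$, and let $f\colon C\to Y$ be a non-constant map from a smooth projective curve, whose image lies in no proper subvariety defined over $\Bbbk$.
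Then $f$, together with any given map $C\to\bP^1$, is a geometric generic member of a family defined over $\Bbbk$, and this family dominates $Y$.
Hence $\gon(C)\geq\covgon(Y)$, and $\deg f^*D\geq 0$ for any pseudoeffective class $D$.
Moreover, the normal sheaf of $f$ is generically generated by global sections, so that $2g(C)-2\geq\deg f^*K_Y$.
\end{remark}

Let $F:=\bC(\bP^1)$ and fix an algebraic closure $\oF$.
We use the usual discriminants and heights over function fields (cf. \cite{V}).
A finite extension $F\subset L\subset\oF$ corresponds to a covering of smooth projective curves $C_L\to\bP^1$ with ramification divisor $R_L$, and we put
$$
\fd(L):=\frac{\deg R_L}{[L:F]}=\frac{2g(C_L)-2}{[L:F]}+2.
$$
This number is invariant under conjugation over $F$, and it satisfies
\begin{equation}\label{eq:disc}
\fd(L)\leq\fd(LL')\leq\fd(L)+\fd(L').
\end{equation}
To check \eqref{eq:disc}, let $e_p$, $e'_p$ and $e''_p$ be the ramification indices of $C_L$, $C_{L'}$ and $C_{LL'}$ over $\bP^1$ at the images of a point $p\in C_{LL'}$.
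The numbers $\fd(L)$, $\fd(L')$ and $\fd(LL')$ are the sums over $p$ of $1-1/e_p$, $1-1/e'_p$ and $1-1/e''_p$ respectively, with the same weights $e''_p/[LL':F]$.
By Abhyankar's lemma $e''_p=\mathrm{lcm}(e_p,e'_p)$, so both inequalities hold term by term.

\begin{definition}\label{def:points}
Let $Y$ be a projective variety defined over $\Bbbk$ and let $x\in Y(\oF)$.
We denote by $F(x)$ its field of definition, and we also write $x$ for the induced morphism $C_{F(x)}\to Y$.
We set $\deg x:=[F(x):F]$ and $\fd(x):=\fd(F(x))$.
The point $x$ is \emph{moving} if this morphism is non-constant, and \emph{generic} if its image lies in no proper subvariety defined over $\Bbbk$.
When $Y=X$, we define the heights
$$
\kappa(x):=\frac{\deg (x^*K_X)}{\deg x}\qquad\text{and}\qquad\eta(x):=\frac{\deg (x^*H)}{\deg x}.
$$
\end{definition}

All these notions are invariant under $\Gal(\oF/F)$, and heights can be computed on any $C_L$ with $L\supset F(x)$.
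By Remark \ref{rem:moving}, a generic moving point $x\in X(\oF)$ satisfies
\begin{equation}\label{eq:basic}
\deg x\geq\gamma\qquad\text{and}\qquad\kappa(x)\geq m\,\eta(x)>0.
\end{equation}
The next lemma is where the assumption $n\geq 2$ is essential.

\begin{lemma}\label{lem:genus}
Let $x_1,\dots,x_r\in X(\oF)$ be moving points such that $(x_1,\dots,x_r)\in X^r(\oF)$ is generic.
Then $P:=x_1+\dots+x_r\in X^{(r)}(\oF)$ satisfies
$$
\fd(P)\geq\kappa(x_1)+\dots+\kappa(x_r).
$$
\begin{proof}
As $n\geq 2$, the quotient map $X^r\to X^{(r)}$ is \'etale in codimension one.
So the right-hand side equals $\deg(P^*K_{X^{(r)}})/\deg P$.
Furthermore, $X^{(r)}$ has canonical singularities by \cite[Proposition 1]{AA}.
Thus, if $\mu\colon W\to X^{(r)}$ is a resolution defined over $\Bbbk$, the divisor $K_W-\mu^*K_{X^{(r)}}$ is effective.
Applying Remark \ref{rem:moving} to the lift $C_{F(P)}\to W$, we obtain $2g(C_{F(P)})-2\geq\deg(P^*K_{X^{(r)}})$.
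\end{proof}
\end{lemma}

\subsection{Seshadri constants of moving finite sets}\label{sub:seshadri}

For a finite set $Z\subset X$, the Seshadri constant $\eps(H;Z)$ is the infimum of the ratios $(H\cdot\Gamma)/\sum_{z\in Z}\mult_z\Gamma$, taken over the irreducible curves $\Gamma\subset X$ meeting $Z$.
Our tool for estimating it is the differentiation lemma of \cite[Proposition 2.3]{EKL} (see also \cite[Proposition 5.2.13]{L}).

\begin{lemma}\label{lem:EKL}
Let $T$ be a smooth irreducible affine variety, and let $\cZ\subset\cV\subset X\times T$ be irreducible subvarieties such that $\cV$ dominates $X$.
Let $A$ be a line bundle on $X$ and let $D\in|\mathrm{pr}_1^*A|$.
Then there exists $D'\in|\mathrm{pr}_1^*A|$ which does not contain $\cV$ and satisfies $\mult_\cZ D'\geq\mult_\cZ D-\mult_\cV D$.
\end{lemma}

We set $\sigma_n:=n!\,2^{n(n-1)/2}$, so that $c_n=3(n+1)\sigma_n$.
In the following statement, each point of $Z_t$ is very general, but nothing is assumed on the mutual position of these points.

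\begin{proposition}\label{prop:seshadri}
Let $T$ be a smooth irreducible affine variety.
Let $\cZ\subset X\times T$ be an irreducible subvariety which dominates $X$ and is finite and \'etale of degree $h\geq\gamma$ over $T$.
Then for very general $t\in T$, the fiber $Z_t\subset X$ satisfies
$$
\eps(H;Z_t)\geq\frac{\gamma}{\sigma_n h}.
$$
\end{proposition}

\begin{proof}
For $a>0$, let $B(a)\subset X\times T$ be the intersection of all the divisors $D\in|\mathrm{pr}_1^*(NH)|$, with $N\geq 1$, such that $\mult_\cZ D\geq Na$.
These closed sets increase with $a$.
For large $a$ there are no such divisors, and $B(a)=X\times T$.
If $\cV$ is irreducible and $\cZ\subset\cV\subset B(a)$, then every $D\in|\mathrm{pr}_1^*(NH)|$ satisfies
\begin{equation}\label{eq:diff}
\mult_\cV D>\mult_\cZ D-Na,
\end{equation}
as otherwise the divisor $D'$ of Lemma \ref{lem:EKL} would contain $B(a)$ but not $\cV$.

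For $i=1,\dots,n$, let $\eps_i$ be the infimum of the numbers $a$ such that $B(a)$ contains an irreducible subvariety $\cV\supset\cZ$ of relative dimension $i$ over $T$.
Then $\eps_1\leq\dots\leq\eps_n<\infty$.
When $h=1$, these are the successive minima of \cite{AI} in reverse order, and the next claim is the upper bound for the volume proved there.
We follow the same method of counting jets.

\begin{claim}\label{claim:volume}
We have $H^n\leq n!\,h\,\eps_1\cdots\eps_n$. In particular, $\eps_1>0$.
\begin{proof}[Proof of Claim \ref{claim:volume}]
Choose numbers $a_i>\eps_i$, and irreducible subvarieties $\cZ\subset\cV_i\subset B(a_i)$ of relative dimension $i$.
Let $t\in T$ be very general and let $V_i\subset X$ be the fiber of $\cV_i$ over $t$.
It has dimension at least $i$ at each $z\in Z_t$.
So, if $u_1,\dots,u_n$ are general local coordinates at $z$, no non-zero polynomial in $u_1,\dots,u_i$ vanishes on the tangent cone of $V_i$ at $z$.

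Fix $N\geq 1$, and let $W_l\subset H^0(X,NH)$ be the space of sections having order at least $l$ at all the points of $Z_t$.
By generic base change, any $s\in W_l$ extends to a section on $X\times T$ having order at least $l$ along $\cZ$.
Hence, by \eqref{eq:diff}, the section $s$ has order greater than $l-Na_i$ at every point of $V_i$.

Suppose that the term $f$ of degree $l$ in the Taylor expansion of $s$ at $z$ is non-zero.
Let $u_1^{\beta_1}\cdots u_n^{\beta_n}$ be its leading monomial for the lexicographic order with $u_n>\dots>u_1$.
Then $\partial_{i+1}^{\beta_{i+1}}\cdots\partial_n^{\beta_n}f$ is a non-zero polynomial in $u_1,\dots,u_i$ alone, and it is the initial form of the same derivative of $s$.
Therefore this derivative of $s$ does not vanish identically on $V_i$, which forces $\beta_{i+1}+\dots+\beta_n>l-Na_i$.
Since $\beta_1+\dots+\beta_n=l$, we deduce that $\beta_i<Na_i$ for all $i$.

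The Taylor terms of degree $l$ at the $h$ points of $Z_t$ determine an element of $W_l/W_{l+1}$, and the dimension of a space of polynomials is the number of its leading monomials.
Summing over $l$, we get $h^0(X,NH)\leq h\prod_i(Na_i+1)$.
As $H$ is nef and big, the claim follows by letting $N\to\infty$ and $a_i\to\eps_i$.
\end{proof}
\end{claim}

Let $\rho$ be the least index such that $\eps_{\rho+1}>2\eps_\rho$, and let $\rho=n$ if there is no such index.
For an irreducible subvariety $\cY\supset\cZ$ of relative dimension $j$, we write $\deg\cY$ for the degree $H^j\cdot Y_t$ of its general fiber.
A gap between two successive minima produces a subvariety of small degree (cf. \cite{N,Bal} for the case of one point).

\begin{claim}\label{claim:bezout}
There is an irreducible subvariety $\cV\supset\cZ$ of relative dimension $\rho$ such that
$$
\deg\cV\leq H^n\prod_{j>\rho}\frac{2}{\eps_j}.
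$$
\begin{proof}[Proof of Claim \ref{claim:bezout}]
If $\rho=n$, we take $\cV=X\times T$.
Otherwise, we have $\eps_j-\eps_\rho>\eps_j/2$ for all $j>\rho$.
So we can choose $a>\eps_\rho$ and $a_j<\eps_j$ such that $a_j-a\geq\eps_j/2$ for all $j>\rho$.
Let $\cV$ be irreducible of relative dimension $\rho$, with $\cZ\subset\cV\subset B(a)$.
For any irreducible $\cY\supset\cV$, we set $\theta(\cY):=\deg\cY/\mult_\cV\cY$.

Suppose that $\cY$ has relative dimension $j>\rho$.
Then $\cY\not\subset B(a_j)$, so some $D\in|\mathrm{pr}_1^*(NH)|$ with $\mult_\cZ D\geq Na_j$ does not contain $\cY$.
By \eqref{eq:diff}, we have $\mult_\cV D\geq N\eps_j/2$.
Thus the effective cycle $D\cdot\cY$ has multiplicity at least $(N\eps_j/2)\mult_\cV\cY$ along $\cV$ (cf. \cite[Section 12.4]{F}), whereas its general fiber has degree $N\deg\cY$.
All of its components contribute non-negatively to this degree, because $H$ is nef.
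Hence some component $\cY'\supset\cV$ satisfies $\theta(\cY')\leq(2/\eps_j)\,\theta(\cY)$.

Starting from $X\times T$, which has $\theta=H^n$, we reach $\cV$ in $n-\rho$ steps.
As $\theta(\cV)=\deg\cV$, the claim is proved.
\end{proof}
\end{claim}

Let $t\in T$ be very general.
Since $\cZ$ is irreducible and dominates $X$, each $z\in Z_t$ is a very general point of $X$, and $|H|$ is an embedding near $z$.
Cutting the fiber $V_t$ with $\rho-1$ general members of $|H|$ through $z$, we find an irreducible curve $\Gamma\ni z$ such that $0<H\cdot\Gamma\leq\deg\cV$.
Then $\gamma\leq\gon(\Gamma)\leq H\cdot\Gamma$.
By the choice of $\rho$, we have $\eps_i\leq 2^{i-1}\eps_1$ for $i\leq\rho$, so the two claims give
$$
\gamma\leq n!\,2^{n-\rho}\,h\,\eps_1\cdots\eps_\rho\leq n!\,2^{n-\rho+\rho(\rho-1)/2}\,h\,\eps_1^\rho\leq\sigma_n h\,\eps_1^\rho.
$$
As $\gamma/(\sigma_nh)\leq 1$, it follows that $\eps_1\geq\gamma/(\sigma_nh)$.

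It remains to check that $\eps(H;Z_t)\geq\eps_1$.
Let $a<\eps_1$ be a positive rational number.
Then $\cZ$ is a component of $B(a)$, so the points of $Z_t$ are isolated in the fiber of $B(a)$ over $t$.
Thus, given an irreducible curve $\Gamma$ meeting $Z_t$, some divisor in some $|NH|$ has multiplicity at least $Na$ at each point of $Z_t$ and does not contain $\Gamma$.
This yields $H\cdot\Gamma\geq a\sum_{z\in Z_t}\mult_z\Gamma$, as wanted.
\end{proof}

\subsection{An inequality of Castelnuovo--Severi type}\label{sub:CS}

We now convert Proposition \ref{prop:seshadri} into a bound on discriminants.
This requires a local computation at ramification points.

\begin{lemma}\label{lem:local}
Let $q\geq 1$ and $\ell\geq 0$ be integers, and let $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_i\in\tau\,\bC[[\tau]]$.
Consider the homomorphism
$$
\Phi\colon\bC[[y,u_1,\dots,u_n]]\longrightarrow M:=\bC[[\tau]][w_1,\dots,w_n]/(w)^{\ell+1},\qquad y\mapsto\tau^q,\quad u_i\mapsto\xi_i+w_i.
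$$
Then the image of $\Phi$ has codimension at least $\nu:=(q-1)\binom{n+\ell}{n+1}$ in $M$.
\begin{proof}
Assume first that some $\xi_i$ has order one.
Then the induced map to $M/(w)=\bC[[\tau]]$ is surjective, and its kernel $I$ is the ideal of a smooth formal curve.
The map $I/I^2\to(w)/(w)^2$ sends $f$ to $\sum_i(\partial f/\partial u_i)\,w_i$.
It is a map of free $\bC[[\tau]]$-modules of rank $n$, and by the conormal sequence its cokernel is $\bC[[\tau]]\,d\tau/(d\tau^q)$, which has length $q-1$.
The map $I^j/I^{j+1}\to(w)^j/(w)^{j+1}$ is its $j$-th symmetric power.
So it is injective, with cokernel of length $(q-1)\binom{n+j-1}{n}$.
Summing over $j\leq\ell$, we see that the codimension is exactly $\nu$.

In this case the cokernel of $\Phi$ is a $\bC[[y]]$-module of length $\nu$, so it is killed by $y^\nu$.
Hence the image of $\Phi$ in the finite-dimensional space $M/\tau^{q\nu}M$ also has codimension $\nu$.
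For arbitrary $\xi$, the latter codimension is the corank of a matrix whose entries are polynomials in finitely many coefficients of $\xi$.
It is therefore at least $\nu$, by semicontinuity.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:CS}
Any generic moving point $x\in X(\oF)$ satisfies
$$
\fd(x)\leq\kappa(x)+\frac{c_n}{3}\cdot\frac{\deg x}{\gamma}\,\eta(x).
$$
\end{theorem}

\begin{proof}
Let $C:=C_{F(x)}$ and $h:=\deg x$, so that $h\geq\gamma$ by \eqref{eq:basic}.
Let $\varphi\colon C\to\bP^1$ be the structure map, and let $R=h\,\fd(x)$ be the degree of its ramification divisor.
Setting $\eps:=\gamma/(\sigma_nh)$, we have to prove that
\begin{equation}\label{eq:goal}
\eps\,\big(R-\deg x^*K_X\big)\leq(n+1)\deg x^*H.
\end{equation}

The map $(x,\varphi)\colon C\to X\times\bP^1$ is birational onto its image.
As in Remark \ref{rem:moving}, it belongs to a family of such maps over an irreducible base $S$, whose total space dominates $X$.
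The numbers in \eqref{eq:goal} are constant in this family.
Over a small affine open subset $T\subset S\times\bP^1$, the image of the total space in $X\times T$ satisfies the assumptions of Proposition \ref{prop:seshadri}.
So, after replacing $C$ by a very general member of the family, we may assume that some fiber of $\varphi$ is mapped by $x$ onto a set $Z$ of $h$ distinct points with $\eps(H;Z)\geq\eps$.

We compare degrees in an evaluation map on jets, as in the slope method of \cite{Bos}.
For large $N$, we put $\ell:=\lceil N\eps\rceil-n-1$ and $A:=K_X+NH$.
If $\mu$ is the blow-up of $Z$ and $G$ is its exceptional divisor, then $N\mu^*H-(\ell+n)G$ is nef and big.
By the Kawamata--Viehweg vanishing theorem, $H^1\big(\mu^*A-(\ell+1)G\big)=0$.
Hence the sections of $A$ generate $\ell$-jets at all the points of $Z$ simultaneously.

Let $J$ be the pullback to $C$ of the bundle of $\ell$-jets of $A$.
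It has a filtration with quotients $x^*(\mathrm{Sym}^j\Omega_X\otimes A)$ for $0\leq j\leq\ell$, so that
$$
\deg J=\binom{n+\ell}{n}\deg x^*A+\binom{n+\ell}{n+1}\deg x^*K_X.
$$
By the previous paragraph, the evaluation map
$$
H^0(X,A)\otimes\cO_{\bP^1}\longrightarrow\varphi_*J
$$
is generically surjective.
Its image is globally generated, hence of non-negative degree.
Thus its cokernel has length at most $\deg\varphi_*J=\deg J-\frac{R}{2}\,\mathrm{rk}\,J\leq\deg J$.

Now let $p\in C$ be a point of ramification index $q$.
We trivialize $A$ near $x(p)$, and we choose formal coordinates in which $\varphi$ is $y=\tau^q$ and $x$ is $u=\xi(\tau)$.
Then the completed stalk of $J$ at $p$ is the module $M$ of Lemma \ref{lem:local}.
The jet of a section $s(u)$ is $s(\xi+w)$, which lies in the image of $\Phi$.
The completed stalk of $\varphi_*J$ at a point of $\bP^1$ is the direct sum of these modules over the points of the fiber.
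Therefore Lemma \ref{lem:local} shows that the cokernel has length at least $R\binom{n+\ell}{n+1}$.

Comparing the two bounds and dividing by $\binom{n+\ell}{n}$, we obtain
$$
\frac{\ell}{n+1}\big(R-\deg x^*K_X\big)\leq\deg x^*K_X+N\deg x^*H.
$$
Dividing by $N$ and letting $N\to\infty$ gives \eqref{eq:goal}.
\end{proof}

For a generic moving point $x\in X(\oF)$, we set $\lambda(x):=\fd(x)/\kappa(x)$.
Since $\eta(x)\leq\kappa(x)/m$, Theorem \ref{thm:CS} implies
\begin{equation}\label{eq:lambda}
\deg x\geq 3\big(\lambda(x)-1\big)\frac{m\gamma}{c_n}.
\end{equation}

\medskip
\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

Let $E\subset X^{(k)}$ be an irreducible curve through a very general point.
A rational function of minimal degree on $E$ makes $\bC(E)$ an extension of $F$.
So $E$ defines a generic point $P=x_1+\dots+x_k\in X^{(k)}(\oF)$ with $\deg P=\gon(E)$.
At least one of the points $x_i\in X(\oF)$ is moving.
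If only one is, the others add up to a point $Q\in X^{(k-1)}(\bC)$, and $E$ has the form \eqref{eq:elementary}.
Thus Theorem \ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:main2}
Let $P=x_1+\dots+x_k\in X^{(k)}(\oF)$ be a generic point such that at least two of the $x_i$ are moving.
Then $\deg P\geq m\gamma/c_n$.
\end{theorem}

\begin{proof}
We use Lemmas \ref{lem:pair} and \ref{lem:halving}, which are proved afterwards.
Let $\delta:=\deg P$.
Since $P$ is generic, so is $(x_1,\dots,x_k)\in X^k(\oF)$.
In particular the $x_i$ are distinct, and every subtuple is generic.
The group $\Gal(\oF/F(P))$ permutes the moving points among the $x_i$, and we separate two cases according to this action.

\medskip
\underline{Case A:} suppose that the action is trivial.
We may assume that $x_1$ and $x_2$ are moving, with $\kappa(x_1)\leq\kappa(x_2)$.
Then $F(x_1,x_2)\subset F(P)$.
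If $\lambda(x_1)\geq\frac32$, inequality \eqref{eq:lambda} gives $\delta\geq\deg x_1\geq m\gamma/c_n$.
If $\lambda(x_1)<\frac32$, Lemma \ref{lem:pair} gives $\delta\geq m\gamma/4\geq m\gamma/c_n$.

\medskip
\underline{Case B:} suppose that there is an orbit $\{x_1,\dots,x_r\}$ of moving points with $r\geq 2$.
The point $P':=x_1+\dots+x_r\in X^{(r)}(\oF)$ is defined over $F(P)$, so $\deg P'\leq\delta$.
All the conjugates of $x_1$ over $F$ have the same invariants, which we denote by $\kappa$ and $\lambda$.

For $j\in\{1,2\}$, let $L_j:=F(x_1,\dots,x_j)$ and $\alpha_j:=[L_j(P'):L_j]$.
Computing the degree of $L_j(P')$ over $F$ in two ways, we get
\begin{equation}\label{eq:count}
\alpha_1[L_1:F]\leq r\,\delta\qquad\text{and}\qquad\alpha_2[L_2:F]\leq r(r-1)\,\delta.
\end{equation}
By Lemma \ref{lem:halving}, there is an integer $b_j\geq 0$ with $2^{b_j}\leq\alpha_j$, such that $F(P')$ lies in a compositum of $j+b_j$ conjugates of $F(x_1)$.
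So Lemma \ref{lem:genus} and \eqref{eq:disc} give $r\kappa\leq\fd(P')\leq(j+b_j)\lambda\kappa$, that is
\begin{equation}\label{eq:r}
r\leq(j+b_j)\,\lambda\qquad\text{for } j=1,2.
\end{equation}

\smallskip
\hspace{1cm}\underline{Case B.1:} suppose that $\lambda\geq\frac32$.
As $1+b_1\leq 2^{b_1}\leq\alpha_1$, inequality \eqref{eq:r} yields $r\leq\alpha_1\lambda$.
Together with \eqref{eq:count} and \eqref{eq:lambda}, this gives
$$
\delta\geq\frac{\alpha_1}{r}\deg x_1\geq\frac{\deg x_1}{\lambda}\geq 3\Big(1-\frac1\lambda\Big)\frac{m\gamma}{c_n}\geq\frac{m\gamma}{c_n}.
$$

\smallskip
\hspace{1cm}\underline{Case B.2:} suppose that $\lambda<\frac32$.
Then $b_2\geq\frac{2r}{3}-2$ by \eqref{eq:r}.
We note that $r(r-1)\leq 2^{2r/3+1}$ for all $r\geq 2$.
This is checked directly for $r\leq 6$, and it follows by induction for larger $r$ because $\frac{7}{5}<2^{2/3}$.
Hence $\alpha_2\geq 2^{b_2}\geq r(r-1)/8$.
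Besides, $[L_2:F]\geq m\gamma/4$ by Lemma \ref{lem:pair}.
So \eqref{eq:count} gives $\delta\geq m\gamma/32$, which is enough as $c_n\geq 36$.
\end{proof}

We still have to prove the two lemmas used above.
The first one relies on the classical Castelnuovo--Severi inequality.

\begin{lemma}\label{lem:pair}
Let $x,x'\in X(\oF)$ be moving points such that $(x,x')\in X^2(\oF)$ is generic.
If $\kappa(x)\leq\kappa(x')$ and $\lambda(x)\leq\frac32$, then $[F(x,x'):F]\geq m\gamma/4$.
\begin{proof}
Let $L:=F(x)$, $L':=F(x,x')$ and $e:=[L':L]$.
Since $L'\supset F(x+x')$, Lemma \ref{lem:genus} and \eqref{eq:basic} give
\begin{equation}\label{eq:jump}
\fd(L')-\fd(L)\geq\kappa(x)+\kappa(x')-\frac32\kappa(x)\geq\frac12\kappa(x')\geq\frac m2\,\eta(x').
\end{equation}

The $e$ conjugates of $x'$ over $L$ are generic, so they lie in the open set where $|H|$ is an embedding.
Thus, for general $s_0,s_1\in H^0(X,H)$, the function $s_1/s_0$ takes distinct values at these conjugates, and its value $f\in L'$ at $x'$ is non-constant.
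Therefore $L'=L(f)$, and $f\colon C_{L'}\to\bP^1$ has degree at most $[L':F]\,\eta(x')$.
In particular, $C_{L'}$ maps birationally onto its image in $C_L\times\bP^1$.
The Castelnuovo--Severi inequality \cite[Chapter VIII, Exercise C-1]{ACGH} gives $g(C_{L'})\leq e\,g(C_L)+(e-1)(\deg f-1)$, that is
$$
2g(C_{L'})-2\leq e\big(2g(C_L)-2\big)+2(e-1)\deg f.
$$
Dividing by $[L':F]$, we find $\fd(L')-\fd(L)\leq 2(e-1)\,\eta(x')$.
So $e\geq m/4$ by \eqref{eq:jump}, and we conclude because $[L:F]\geq\gamma$.
\end{proof}
\end{lemma}

The second one is a Galois-theoretic use of the standard halving argument that produces small witness sets in a family of sets (cf. \cite{KLRS}).

\begin{lemma}\label{lem:halving}
Let $P\in X^{(r)}(\oF)$ be a sum of $r$ distinct points, let $L$ be a finite extension of $F$, and let $\alpha:=[L(P):L]$.
Then there are points $z_1,\dots,z_b\in X(\oF)$, each conjugate over $L$ to a point of $P$, such that $2^b\leq\alpha$ and $P$ is defined over $L(z_1,\dots,z_b)$.
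\begin{proof}
We view the $\alpha$ conjugates of $P$ over $L$ as a family of distinct subsets of $X(\oF)$.
As long as the family has at least two members, we pick a point lying in some of them but not in all.
This point splits the family into two non-empty parts, and we keep the smaller one.
After $b\leq\log_2\alpha$ steps, a single set $P^*$ is left.

Let $z_1,\dots,z_b$ be the points we picked.
By construction, $P^*$ is determined among the conjugates of $P$ by its intersection with $\{z_1,\dots,z_b\}$.
So any element of $\Gal(\oF/L)$ fixing all the $z_i$ fixes $P^*$, which is then defined over $L(z_1,\dots,z_b)$.
Finally, we apply an element of $\Gal(\oF/L)$ sending $P^*$ to $P$.
\end{proof}
\end{lemma}

\begin{remark}\label{rem:sharp}
Let $X\subset\bP^{n+1}$ be a smooth hypersurface of degree $d\geq n+3$.
Then we can take $m=d-n-2$, and $\covgon(X)\geq d-n$ by \cite{BDELU}.
So for any $k\geq 2$, a non-elementary curve through a very general point of $X^{(k)}$ has gonality at least $(d-n-2)(d-n)/c_n$.

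Conversely, the map $X^{(2)}\dashrightarrow\mathbb G(1,n+1)$ sending two points to the line joining them has degree $\binom d2$.
Pulling back pencils of lines whose vertex is not on $X$, we cover $X^{(2)}$ by non-elementary curves of gonality at most $\binom d2$.
Adding $k-2$ fixed points gives such curves on $X^{(k)}$.
Thus, for fixed $n$, the least gonality of a non-elementary curve through a very general point has order $d^2$, uniformly in $k$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:equality}]
If an elementary curve $Q+E'$ passes through a very general point of $X^{(k)}$, then $E'$ passes through a very general point of $X$, so its gonality is at least $\gamma$.
Hence Theorem \ref{thm:main} gives, for any $m>0$,
\begin{equation}\label{eq:sandwich}
\min\Big\{1,\frac{m}{c_n}\Big\}\,\gamma\leq\covgon\big(X^{(k)}\big)\leq\gamma.
\end{equation}
When $m>c_n$ we get equality, and the non-elementary curves have gonality larger than $\gamma$.

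In case (i), adjunction gives $K_X=\cO_X(m)$ with $m=\sum(d_i-1)-n-1$.
In case (ii), the divisor $K_Y+(n+2)A$ is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity.
So we can take $H=A|_X$ and $m=d-n-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gentype}]
By \cite{HM,Ta,Ts}, there is an integer $N_n$ such that $|N_nK_X|$ is birational for every smooth projective $n$-fold $X$ of general type.
We apply \eqref{eq:sandwich} with $H=N_nK_X$ and $m=1/N_n$, and we obtain the assertion with $C_n=c_nN_n$.
For surfaces, $c_2=36$ and one can take $N_2=5$ by \cite{Bom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conngon}]
Two general points of $X^{(k)}$ have disjoint supports.
As $k\geq 2$, no elementary curve contains both, and Theorem \ref{thm:main} applies to any curve joining them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
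Let $U\subset X$ be the given open set.
Let $W\to X^{(k)}$ be a resolution which is an isomorphism over the smooth locus, and let $U'\subset W$ be the open set of sums of $k$ distinct points of $U$.
As $\dim X$ is even, for any $\omega\in H^0(X,K_X)$ the form $\mathrm{pr}_1^*\omega\wedge\dots\wedge\mathrm{pr}_k^*\omega$ is $\mathfrak S_k$-invariant.
By \cite[Theorem 1]{AA}, it descends to a canonical form $\omega_k$ on $W$.
This form vanishes at $P\in U'$ if and only if $\omega$ vanishes at some point of $P$.

Let $P_1,\dots,P_s\in U'$ be distinct.
As in \cite[Claim 3.6]{BP1} and \cite{BP2}, we choose for each $i\geq 2$ a point $z_i$ of $P_i$ which does not belong to $P_1$.
For each point $p$ of $P_1$, some canonical form on $X$ vanishes at $z_2,\dots,z_s$ and not at $p$.
So a general form $\omega$ vanishing at $z_2,\dots,z_s$ is non-zero at all the points of $P_1$.
Then $\omega_k$ vanishes at $P_2,\dots,P_s$ but not at $P_1$.
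By symmetry, any $s$ distinct points of $U'$ impose independent conditions on $|K_W|$.
This implies $\covgon(W)\geq s+1$ (see \cite{BDELU} and \cite[Section 2]{CM}).

If $S\subset\bP^3$ is smooth of degree $d\geq 4$, then $K_S=\cO_S(d-4)$ and we can take $s=d-3$.
Thus $\covgon\big(S^{[k]}\big)\geq d-2$.
On the other hand, the tangent plane section at a very general point of $S$ is singular there, and projection from that point shows that $\covgon(S)\leq d-2$.
As $\covgon\big(S^{[k]}\big)\leq\covgon(S)$, equality holds.
\end{proof}

\end{document}
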